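\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Uniqueness of Stationary Expected Payoffs in Coalitional Bargaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Evdokimov (2026) uses the fixed point index to prove that random-proposer coalitional bargaining has a unique stationary payoff vector when the characteristic function is $M^\natural$-concave and every equilibrium is no-delay. I give an elementary proof that takes about a page. It compares two no-delay equilibria and shows, directly from the exchange inequality, that if some player is better off in one of them, then the largest proposer surplus is strictly higher there. This forces the two payoff vectors to coincide. The argument also shows that there is at most one no-delay equilibrium payoff vector when other equilibria have delay. It yields the comparative statics for productivity and patience with no assumption on intermediate parameter values.
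\end{abstract}

\section{Introduction}

A bargaining model makes a definite prediction about the division of surplus only if its equilibria agree on payoffs. In the tradition of \citet{baron1989bargaining}, this question is asked of stationary equilibria. It is delicate because a player's payoff is also the price of her vote, so it affects how often she is recruited, which in turn affects her payoff.

This paper concerns the model of \citet{evdokimov2026}, a relative of those of \citet{okada1996} and \citet{compte2010}. Coalitions differ in the surplus they produce, players differ in recognition probabilities and patience, and the first agreement ends the game. Evdokimov shows by example that stationary payoffs can be multiple. His main result, Theorem~1, is that they are unique if the characteristic function is $M^\natural$-concave and every equilibrium is no-delay, in the sense that all proposers strictly prefer agreement to passing.\footnote{For valuations defined on all subsets, $M^\natural$-concavity is the gross substitutes condition of \citet{kelso1982}; see \citet{fujishige2003}.}

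His proof shows that each equilibrium payoff vector is an isolated fixed point of index $+1$ and then adds up the indices. Most of the work goes into proposers who are indifferent between coalitions. It involves a structure theorem for ties (equitable grouping), an analysis of the faces of a polytope of inclusion probabilities along a homotopy, and the determinant of a block triangular matrix. I know of no other proof of the theorem.

The main contribution of this paper is a proof that needs none of these tools and treats ties like any other case. Let $y$ and $z$ be no-delay equilibrium payoff vectors, suppose that someone gains in the move from $y$ to $z$, and look at the players who gain most. As a group, they are recruited no more often at $z$ than at $y$, so the same is true of one of them. Her payoff can then have risen only because her surplus as a proposer has risen. But the largest proposer surplus in the game rises by at least as much as hers. Some coalition has therefore become cheaper, so someone gains in the move from $z$ back to $y$. The largest proposer surplus must then rise in that direction too, which is absurd. The two claims that use $M^\natural$-concavity, one on recruitment and one on surpluses, follow from a single inequality and make up Lemma~\ref{comparison}.

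Because the comparison is global, it proves somewhat more. Theorem~\ref{unique} allows other equilibria of the game to have delay. Proposition~\ref{passing} shows that, with or without delay, payoffs are determined by the probabilities with which proposers pass. Propositions~\ref{productivity} and~\ref{patience} strengthen Evdokimov's comparative statics.

Uniqueness has been proved without index theory in special cases. \citet{eraslan2002} treats a fixed surplus under a quota rule, and \citet{kalandrakis2015} recovers her result by reducing the equilibrium conditions to two scalar unknowns. Comparing equilibria through monotonicity, and tracking them by a scalar, follows the spirit of these papers. \citet{evdokimov2023} establishes uniqueness for additive surplus under a quota rule. \citet{eraslan2013} use the index to treat a fixed surplus with arbitrary winning coalitions, a result that the present argument does not cover.

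The claim on recruitment is a form of a familiar property of gross substitutes, and I do not regard it as new. \citet{segalhalevi2016} show that demand flows from goods with larger price increases to goods with smaller ones. The counting version used here is akin to the law of aggregate demand of \citet{hatfield2005}, and reflects the $L^\natural$-convexity of indirect utility \citep[see][]{murota2016}. I prove it from the definition. What I add is its combination with a bound on the change in the largest proposer surplus. The only outside results used are the one-shot deviation principle and Kakutani's theorem, and they serve only to construct equilibria.

Section~\ref{model} sets up the game and its payoff equations. Section~\ref{sec-comparison} proves the comparison lemma, Section~\ref{sec-unique} deduces uniqueness, and Section~\ref{sec-statics} turns to comparative statics. Section~\ref{conclusion} has closing remarks. The appendix contains the standard derivation of the payoff equations and the proofs for Section~\ref{sec-statics}.

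\section{The model}\label{model}

The game is that of \citet{evdokimov2026}. There are players $N=\{1,\dots,n\}$, $n\geq2$, with recognition probabilities $p_i>0$ summing to one and discount factors $\delta_i\in(0,1)$. A family $\mathcal W$ of non-empty subsets of $N$ lists the \textit{feasible} coalitions, and the \textit{characteristic function} $\chi:\mathcal W\to\mathbb R_{++}$ gives their surpluses. Each family $\mathcal W^i=\{C\in\mathcal W:i\in C\}$ is non-empty. No monotonicity is imposed on $\mathcal W$ or $\chi$. For $x\in\mathbb R^n$ and $C\subseteq N$, put $x_C=\sum_{j\in C}x_j$. Vectors are ordered coordinatewise, so $z\not\leq y$ means that $z_j>y_j$ for some $j$.

Each period begins with the draw of a proposer according to $p$. Proposer $k$ either passes or names a coalition $C\in\mathcal W^k$ and an allocation $x\in\mathbb R^n_+$ that vanishes outside $C$ and has $x_C\leq\chi(C)$. The members of $C$ vote simultaneously. Unanimous approval in period $t$ ends the game with payoffs $\delta_j^{t-1}x_j$. A pass or a rejection leads to the next period, and perpetual disagreement pays zero. Passing is represented by the empty coalition, with $\chi(\varnothing)=0$.

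A strategy profile is \textit{stationary} if each proposer always draws from the same distribution over proposals and each vote depends only on the voter's own share. Player $i$'s \textit{expected payoff} $y_i$ under such a profile is the value to her of moving to the next period, that is, $\delta_i$ times her ex ante payoff. An \textit{equilibrium} is a stationary subgame perfect equilibrium with weakly undominated voting: player $i$ accepts shares above $y_i$ and rejects shares below $y_i$.

\subsection{Expected payoffs}

For any $y\in\mathbb R^n$, let $f_y(C)=\chi(C)-y_C$ be what remains of the surplus of $C$ when its members are paid according to $y$. Player $i$'s \textit{proposer surplus} and \textit{maximizing menu} are
\[
    S_i(y)=\max_{C\in\mathcal W^i\cup\{\varnothing\}}f_y(C),
    \qquad
    \mathcal C_i(y)=\argmax_{C\in\mathcal W^i\cup\{\varnothing\}}f_y(C).
\]
The \textit{largest proposer surplus} is
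\[
    S^*(y)=\max_{i\in N}S_i(y)=\max_{C\in\mathcal W\cup\{\varnothing\}}f_y(C).
\]
It is nonincreasing in $y$.

Let $\rho=(\rho_k)_{k\in N}$ be a profile of probability distributions $\rho_k\in\Delta(\mathcal W^k\cup\{\varnothing\})$. Call $\rho$ \textit{optimal at $y$} if every $\rho_k$ is supported on $\mathcal C_k(y)$. Player $i$'s \textit{continuation probability} is the probability that the proposer passes or forms a coalition containing $i$:
\[
    \mu_i(\rho)=\sum_{k\in N}p_k\Bigl(\rho_k(\varnothing)+\sum_{C\ni i}\rho_k(C)\Bigr)\in[p_i,1].
\]

\subsection{Characterization of expected payoffs}

In equilibrium a proposer pays her partners their expected payoffs and keeps the rest. Player $i$ thus obtains $y_i$ with probability $\mu_i(\rho)$, and an extra $S_i(y)$ when she proposes. This gives $y_i=\delta_i\bigl(p_iS_i(y)+\mu_i(\rho)y_i\bigr)$, which is rearranged below. The result is standard \citep[cf.][Proposition~1]{evdokimov2026}, and Appendix~\ref{app-char} proves it for completeness.

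\begin{prop}\label{char}
An equilibrium exists. A vector $y\in\mathbb R^n_+$ is an equilibrium expected payoff vector if and only if some $\rho$ that is optimal at $y$ satisfies
\begin{equation}\label{payoff}
    p_iS_i(y)=\Bigl(\frac1{\delta_i}-\mu_i(\rho)\Bigr)y_i,\qquad i\in N.
\end{equation}
\end{prop}

Such a profile $\rho$ is said to \textit{support} $y$. The coefficient of $y_i$ in \eqref{payoff} is strictly positive, since $\mu_i(\rho)\leq1<1/\delta_i$.

\section{No delay and \texorpdfstring{$M^\natural$}{M-natural}-concavity}\label{sec-comparison}

\subsection{No delay}

A vector $y\in\mathbb R^n$ is \textit{no-delay} if $S_i(y)>0$ for all $i\in N$. At such a vector, every coalition in $\mathcal C_k(y)$ is non-empty and so contains $k$. Write $\Theta^{\mathrm{ND}}$ for the set of primitives $\theta=(\chi,p,\delta)$ whose equilibrium payoff vectors are all no-delay.

\subsection{\texorpdfstring{$M^\natural$}{M-natural}-concave characteristic functions}

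\begin{definition}\label{mnat}
The function $\chi$ is \textit{$M^\natural$-concave} on $\mathcal W$ if, for all $C,D\in\mathcal W$ and $i\in C\setminus D$, there is a set $J\subseteq D\setminus C$ with $|J|\leq1$ such that the coalitions
\[
    C'=(C\setminus\{i\})\cup J,\qquad D'=(D\cup\{i\})\setminus J
\]
belong to $\mathcal W$ and satisfy $\chi(C')+\chi(D')\geq\chi(C)+\chi(D)$.
\end{definition}

The cases $J=\varnothing$ and $J=\{j\}$ are the two alternatives in Definition~2 of \citet{evdokimov2026}. Observe that $i\in D'$, and that every member of $C\cap D$ remains in both $C'$ and $D'$.

The next lemma compares optimal proposals at two vectors, which need not be equilibrium payoff vectors or close to each other.

\begin{lem}\label{comparison}
Let $\chi$ be $M^\natural$-concave on $\mathcal W$. Let $y,z\in\mathbb R^n$ be no-delay with $z\not\leq y$, and let $\rho$ and $\rho'$ be optimal at $y$ and $z$, respectively. Then some player $i$ satisfies
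\begin{enumerate}[(i)]
    \item $z_i-y_i=\max_{j\in N}(z_j-y_j)>0$;
    \item $\mu_i(\rho')\leq\mu_i(\rho)$;
    \item $S_i(z)-S_i(y)\leq S^*(z)-S^*(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=z-y$, $m=\max_jh_j>0$, and $A=\{j\in N:h_j=m\}$. Every member of $A$ satisfies (i). If Definition~\ref{mnat} is applied to $C,D\in\mathcal W$ and a player $i\in A\cap(C\setminus D)$, then $z_{C'}+y_{D'}=z_C+y_D-m+h_J$, and therefore
\begin{equation}\label{exchange}
    f_z(C')+f_y(D')\geq f_z(C)+f_y(D)+(m-h_J).
\end{equation}
Because $|J|\leq1$ and $m>0$, the term $m-h_J$ is nonnegative, and it is zero only if $J$ consists of one member of $A$.

\medskip
\textit{Step 1: Some member of $A$ satisfies (ii).} I claim that, for every proposer $k$,
\begin{equation}\label{count}
    |C\cap A|\leq|D\cap A|\qquad\text{for all non-empty }C\in\mathcal C_k(z),\ D\in\mathcal C_k(y).
\end{equation}
If not, take a violating pair with $|C\setminus D|$ as small as possible. Since $|C\cap A|>|D\cap A|$, there is a player in $A\cap(C\setminus D)$, and we apply \eqref{exchange} to her. Both $C'$ and $D'$ contain $k$, so $f_z(C')\leq f_z(C)$ and $f_y(D')\leq f_y(D)$. Hence \eqref{exchange} forces $f_z(C')=f_z(C)$ and $h_J=m$. The first equality gives $C'\in\mathcal C_k(z)$, and the second gives $|C'\cap A|=|C\cap A|$. Thus $(C',D)$ also violates \eqref{count}, and $|C'\setminus D|=|C\setminus D|-1$, contrary to minimality.

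Nobody passes under $\rho$ or $\rho'$, so averaging \eqref{count} yields
\begin{equation}\label{average}
    \sum_{i\in A}\mu_i(\rho')=\sum_{k}p_k\sum_C\rho'_k(C)\,|C\cap A|
    \leq\sum_{k}p_k\sum_D\rho_k(D)\,|D\cap A|=\sum_{i\in A}\mu_i(\rho).
\end{equation}
Therefore (ii) holds for at least one $i\in A$.

\medskip
\textit{Step 2: Every member of $A$ satisfies (iii).} Let $i\in A$. If $S_i(y)=S^*(y)$, then (iii) follows from $S_i(z)\leq S^*(z)$. Otherwise $S^*(y)>S_i(y)\geq0$, so $S^*(y)=f_y(D)$ for some $D\in\mathcal W$ with $i\notin D$. Since $S_i(z)>0$, we also have $S_i(z)=f_z(C)$ for some $C\in\mathcal W$ with $i\in C$. Apply \eqref{exchange} to $C$, $D$, and $i$. As $i\in D'$,
\[
    S^*(z)+S_i(y)\geq f_z(C')+f_y(D')\geq f_z(C)+f_y(D)=S_i(z)+S^*(y).\qedhere
\]
\end{proof}

\section{Uniqueness under \texorpdfstring{$M^\natural$}{M-natural}-concavity}\label{sec-unique}

The last assertion of the following result is Theorem~1 of \citet{evdokimov2026}.

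\begin{thm}\label{unique}
Let $\chi$ be $M^\natural$-concave on $\mathcal W$. Then at most one equilibrium expected payoff vector is no-delay. In particular, if $\theta\in\Theta^{\mathrm{ND}}$, there is exactly one equilibrium expected payoff vector.
\end{thm}

\begin{proof}
Let $y$ and $z$ be no-delay equilibrium payoff vectors, supported by $\rho$ and $\rho'$. We first show that
\begin{equation}\label{key}
    z\not\leq y\quad\Longrightarrow\quad S^*(z)>S^*(y).
\end{equation}
Take the player $i$ given by Lemma~\ref{comparison}. She has $z_i>y_i\geq0$ and $\mu_i(\rho')\leq\mu_i(\rho)$, so \eqref{payoff} gives
\begin{equation}\label{surplus-rises}
    p_iS_i(z)=\Bigl(\frac1{\delta_i}-\mu_i(\rho')\Bigr)z_i>\Bigl(\frac1{\delta_i}-\mu_i(\rho)\Bigr)y_i=p_iS_i(y).
\end{equation}
Part (iii) of the lemma now proves \eqref{key}.

Suppose that $y\neq z$, and label the vectors so that $z\not\leq y$. Then $S^*(z)>S^*(y)$. Since $S^*$ is nonincreasing, it follows that $y\not\leq z$. Applying \eqref{key} with the vectors interchanged gives $S^*(y)>S^*(z)$, a contradiction. Existence is part of Proposition~\ref{char}.
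\end{proof}

The proof makes little use of no delay. It is enough that each proposer passes equally often in the two equilibria.

\begin{prop}\label{passing}
Let $\chi$ be $M^\natural$-concave on $\mathcal W$, and let $y$ and $z$ be any equilibrium payoff vectors, supported by $\rho$ and $\rho'$. If $\rho_k(\varnothing)=\rho'_k(\varnothing)$ for every $k\in N$, then $y=z$.
\end{prop}

\begin{proof}
The hypothesis is symmetric in $y$ and $z$, so it again suffices to prove \eqref{key}. Suppose that $z\not\leq y$, and define $A$ as in the proof of Lemma~\ref{comparison}. The proof of \eqref{count} does not use no delay. The distributions $\rho_k$ and $\rho'_k$ put the same total mass on non-empty coalitions, so the middle inequality in \eqref{average} still holds. Passing adds the same amount, $|A|\sum_kp_k\rho_k(\varnothing)$, to both sums of continuation probabilities. Hence some $i\in A$ has $\mu_i(\rho')\leq\mu_i(\rho)$, and \eqref{surplus-rises} gives $S_i(z)>S_i(y)\geq0$. Step~2 uses no delay only through $S_i(z)>0$. It therefore applies to this player and gives $S^*(z)>S^*(y)$.
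\end{proof}

Example~1 of \citet{evdokimov2026} illustrates both results. It has an $M^\natural$-concave characteristic function and three equilibrium payoff vectors. Player~1 passes with probability $1$, $\frac23$, and $0$ in the corresponding equilibria, and only the last of them is no-delay.

\section{Monotone comparative statics}\label{sec-statics}

Lemma~\ref{comparison} can also compare equilibria of different games. Propositions~2 and~3 of \citet{evdokimov2026} assume that all equilibria are no-delay along an interval of parameter values. The versions below need only one no-delay equilibrium at each of the two values compared. They are proved in Appendix~\ref{app-statics}.

\subsection{Productivity}

Fix a player $i$ and a number $a>0$. Let $\chi_a(C)=\chi(C)+a$ if $i\in C$, and $\chi_a(C)=\chi(C)$ otherwise.

\begin{prop}\label{productivity}
Let $\chi$ be $M^\natural$-concave on $\mathcal W$. If $y$ and $y'$ are no-delay equilibrium payoff vectors under $(\chi,p,\delta)$ and $(\chi_a,p,\delta)$, respectively, then $0<y'_i-y_i\leq a$.
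\end{prop}

\subsection{Patience}

Now let $\delta'\in(0,1)^n$ satisfy $\delta'_i>\delta_i$ and $\delta'_j=\delta_j$ for $j\neq i$.

\begin{prop}\label{patience}
Let $\chi$ be $M^\natural$-concave on $\mathcal W$. If $y$ and $z$ are no-delay equilibrium payoff vectors under $(\chi,p,\delta)$ and $(\chi,p,\delta')$, respectively, then either $z=y$ or
\[
    z_i-y_i=\max_{j\in N}(z_j-y_j)>0.
\]
\end{prop}

Besides signing the change in player $i$'s expected payoff, this shows that nobody gains more from her patience than she does.

\section{Conclusion}\label{conclusion}

Under $M^\natural$-concavity, uniqueness of no-delay payoffs follows from applying the exchange inequality at two payoff vectors at once. The characteristic function enters the uniqueness argument only through Lemma~\ref{comparison}, so Theorem~\ref{unique} holds for any $\chi$ that satisfies the conclusion of that lemma. For $M^\natural$-concave games with delay, Proposition~\ref{passing} shows that payoffs can differ across equilibria only if passing probabilities do. It does not say which primitives pin those probabilities down.

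\begin{appendices}

\section{Proofs}

\subsection{Proof of Proposition \ref{char}}\label{app-char}

The argument is the usual one, and is close to Appendix~B.1 of \citet{evdokimov2026}.

\begin{proof}
\textit{Step 1: Necessity.} Fix an equilibrium with expected payoff vector $y\geq0$, and a proposer $k$. If no agreement is reached in the current period, she gets $y_k\leq y_k+S_k(y)$. If her proposal $(C,x)$ is accepted, then $x_j\geq y_j$ for all $j\in C$, so
\begin{equation}\label{bound}
    x_k\leq\chi(C)-x_{C\setminus\{k\}}\leq y_k+f_y(C)\leq y_k+S_k(y).
\end{equation}
She can come arbitrarily close to $y_k+S_k(y)$. If $S_k(y)=0$, she passes. If $S_k(y)>0$, she picks $C\in\mathcal C_k(y)$, offers each partner $j$ slightly more than $y_j$, and keeps the rest. Her equilibrium payoff as proposer is therefore $y_k+S_k(y)$, and the bounds above hold with equality almost surely. Thus disagreement has positive probability only if $S_k(y)=0$, that is, only if $\varnothing\in\mathcal C_k(y)$. Moreover, an accepted proposal almost surely has $C\in\mathcal C_k(y)$ and $x_j=y_j$ for $j\in C\setminus\{k\}$.

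Conditional on $k$ being recognized, let $\rho_k(C)$ be the probability that $C$ forms and $\rho_k(\varnothing)$ the probability of a pass or a rejection. Then $\rho$ is optimal at $y$. Averaging over proposers and discounting gives $y_i=\delta_i\bigl(p_iS_i(y)+\mu_i(\rho)y_i\bigr)$, which is \eqref{payoff}.

\medskip
\textit{Step 2: Sufficiency.} Let $\rho$ be optimal at $y\in\mathbb R^n_+$ and satisfy \eqref{payoff}. Let proposer $k$ draw $C$ from $\rho_k$. She passes if $C=\varnothing$, and otherwise offers $y_j$ to each partner $j$ and keeps $y_k+S_k(y)$. Let each voter $j$ accept exactly the shares $x_j\geq y_j$. Write $d=\sum_kp_k\rho_k(\varnothing)$. Since $\rho_i(\varnothing)S_i(y)=0$, the expected payoffs $v$ of this profile satisfy
\[
    v_i=\delta_i\bigl(p_iS_i(y)+(\mu_i(\rho)-d)y_i+dv_i\bigr)=y_i+\delta_id(v_i-y_i).
\]
As $\delta_id<1$, we get $v=y$. The votes are then optimal and weakly undominated, and every proposer attains the upper bound from Step~1. By the one-shot deviation principle, which applies because payoffs are bounded and discounted, the profile is an equilibrium.

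\medskip
\textit{Step 3: Existence.} By the theorem of \citet{kakutani1941}, a correspondence from a non-empty compact convex subset of a Euclidean space to itself has a fixed point if it has a closed graph and non-empty convex values. Let $B=\max_{C\in\mathcal W}\chi(C)$. On $[0,B]^n\times\prod_k\Delta(\mathcal W^k\cup\{\varnothing\})$, consider
\[
    (y,\rho)\longmapsto\{t(y,\rho)\}\times\prod_{k\in N}\Delta(\mathcal C_k(y)),
    \qquad t_i(y,\rho)=\delta_i\bigl(p_iS_i(y)+\mu_i(\rho)y_i\bigr).
\]
For $y\in[0,B]^n$ we have $y_i+S_i(y)\leq B$, so
\[
    0\leq t_i(y,\rho)\leq p_i\bigl(y_i+S_i(y)\bigr)+(1-p_i)y_i\leq B.
\]
Hence the correspondence maps its domain to itself, with non-empty convex values. Its graph is closed because $t$ is continuous and a distribution $\nu$ lies in $\Delta(\mathcal C_k(y))$ exactly when $\sum_C\nu(C)f_y(C)=S_k(y)$, which is a closed condition on $(y,\nu)$. At a fixed point, $\rho$ is optimal at $y$ and \eqref{payoff} holds, so Step~2 gives an equilibrium.
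\end{proof}

\subsection{Proofs of Propositions \ref{productivity} and \ref{patience}}\label{app-statics}

In both proofs, proposer surpluses and menus are computed from $\chi$. The profile $\rho$ supports $y$, and $\rho'$ supports the payoff vector of the modified game.

\begin{proof}[Proof of Proposition \ref{productivity}]
Let $z=y'-ae_i$, where $e_i$ is the $i$th unit vector. Then $\chi_a(C)-y'_C=f_z(C)$ for all $C\in\mathcal W\cup\{\varnothing\}$. Hence $z$ is no-delay, $\rho'$ is optimal at $z$, and
\begin{equation}\label{shifted}
    p_kS_k(z)=\Bigl(\frac1{\delta_k}-\mu_k(\rho')\Bigr)y'_k,\qquad k\in N.
\end{equation}
Since $y'\geq z$, the first equality in \eqref{surplus-rises} becomes ``$\geq$'', and \eqref{key} remains valid.

If $z=y$, then $y'_i-y_i=a$ and we are done. Suppose that $z\neq y$. Then $y\not\leq z$, since otherwise \eqref{key} would contradict the monotonicity of $S^*$. Lemma~\ref{comparison}, with the vectors interchanged, gives a player $k$ with
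\[
    y_k>z_k,\qquad\mu_k(\rho)\leq\mu_k(\rho'),\qquad S_k(y)-S_k(z)\leq S^*(y)-S^*(z).
\]
This player has $S_k(y)<S_k(z)$. If $z\not\leq y$, that follows from \eqref{key} and the last inequality. If $z\leq y$, it follows because any $C\in\mathcal C_k(y)$ contains $k$, so that $f_z(C)>f_y(C)$. Comparing \eqref{payoff} with \eqref{shifted} and using $\mu_k(\rho)\leq\mu_k(\rho')$ now gives $y_k<y'_k$. Thus $z_k<y_k<y'_k$. The vectors $z$ and $y'$ differ only in coordinate $i$, so $k=i$ and $y'_i-a<y_i<y'_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{patience}]
Suppose first that $y\not\leq z$. Lemma~\ref{comparison}, with the vectors interchanged, gives a player $k$ with $y_k>z_k$ and $\mu_k(\rho)\leq\mu_k(\rho')$. Since $\delta_k\leq\delta'_k$,
\[
    p_kS_k(y)=\Bigl(\frac1{\delta_k}-\mu_k(\rho)\Bigr)y_k>\Bigl(\frac1{\delta'_k}-\mu_k(\rho')\Bigr)z_k=p_kS_k(z).
\]
Part (iii) then gives $S^*(z)<S^*(y)$, and hence $z\not\leq y$. If instead $y\leq z$ and $y\neq z$, then $z\not\leq y$, and $S^*(z)\leq S^*(y)$ by monotonicity.

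So whenever $z\neq y$, we have $z\not\leq y$ and $S^*(z)\leq S^*(y)$. Lemma~\ref{comparison} then gives a player $\ell$ with $z_\ell-y_\ell=\max_j(z_j-y_j)>0$, $\mu_\ell(\rho')\leq\mu_\ell(\rho)$, and $S_\ell(z)\leq S_\ell(y)$. If her discount factor were the same in both games, the calculation in \eqref{surplus-rises} would give $S_\ell(z)>S_\ell(y)$. Therefore $\ell=i$.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem[Baron and Ferejohn(1989)]{baron1989bargaining}
Baron, David P., and John A. Ferejohn. 1989. ``Bargaining in Legislatures.'' \textit{American Political Science Review} 83(4): 1181--1206.

\bibitem[Compte and Jehiel(2010)]{compte2010}
Compte, Olivier, and Philippe Jehiel. 2010. ``The Coalitional Nash Bargaining Solution.'' \textit{Econometrica} 78(5): 1593--1623.

\bibitem[Eraslan(2002)]{eraslan2002}
Eraslan, H\"ulya. 2002. ``Uniqueness of Stationary Equilibrium Payoffs in the Baron--Ferejohn Model.'' \textit{Journal of Economic Theory} 103(1): 11--30.

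\bibitem[Eraslan and McLennan(2013)]{eraslan2013}
Eraslan, H\"ulya, and Andrew McLennan. 2013. ``Uniqueness of Stationary Equilibrium Payoffs in Coalitional Bargaining.'' \textit{Journal of Economic Theory} 148(6): 2195--2222.

\bibitem[Evdokimov(2023)]{evdokimov2023}
Evdokimov, Kirill S. 2023. ``Equality in Legislative Bargaining.'' \textit{Journal of Economic Theory} 212: 105701.

\bibitem[Evdokimov(2026)]{evdokimov2026}
Evdokimov, Kirill S. 2026. ``Multiplicity and Uniqueness of Stationary Expected Payoffs in Coalitional Bargaining.'' arXiv:2611.00542.

\bibitem[Fujishige and Yang(2003)]{fujishige2003}
Fujishige, Satoru, and Zaifu Yang. 2003. ``A Note on Kelso and Crawford's Gross Substitutes Condition.'' \textit{Mathematics of Operations Research} 28(3): 463--469.

\bibitem[Hatfield and Milgrom(2005)]{hatfield2005}
Hatfield, John William, and Paul R. Milgrom. 2005. ``Matching with Contracts.'' \textit{American Economic Review} 95(4): 913--935.

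\bibitem[Kakutani(1941)]{kakutani1941}
Kakutani, Shizuo. 1941. ``A Generalization of Brouwer's Fixed Point Theorem.'' \textit{Duke Mathematical Journal} 8(3): 457--459.

\bibitem[Kalandrakis(2015)]{kalandrakis2015}
Kalandrakis, Tasos. 2015. ``Computation of Equilibrium Values in the Baron and Ferejohn Bargaining Model.'' \textit{Games and Economic Behavior} 94: 29--38.

\bibitem[Kelso and Crawford(1982)]{kelso1982}
Kelso, Alexander S., and Vincent P. Crawford. 1982. ``Job Matching, Coalition Formation, and Gross Substitutes.'' \textit{Econometrica} 50(6): 1483--1504.

\bibitem[Murota(2016)]{murota2016}
Murota, Kazuo. 2016. ``Discrete Convex Analysis: A Tool for Economics and Game Theory.'' \textit{Journal of Mechanism and Institution Design} 1(1): 151--273.

\bibitem[Okada(1996)]{okada1996}
Okada, Akira. 1996. ``A Noncooperative Coalitional Bargaining Game with Random Proposers.'' \textit{Games and Economic Behavior} 16(1): 97--108.

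\bibitem[Segal-Halevi et~al.(2016)]{segalhalevi2016}
Segal-Halevi, Erel, Avinatan Hassidim, and Yonatan Aumann. 2016. ``Demand-Flow of Agents with Gross-Substitute Valuations.'' \textit{Operations Research Letters} 44(6): 757--760. arXiv:1607.01989.

\end{thebibliography}

\end{document}
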